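# Spectral statistics of self-normalized covariance matrices without a fourth moment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang, Zheng and Chen proved a central limit theorem for linear spectral statistics of the covariance matrix of self-normalized observations. For a general population matrix $\Sigma$, their theorem and its later extensions need more than four moments. We determine the asymptotic law for general $\Sigma$, singular or not, when the tails of the entries are $o(u^{-3})$, and we show that this condition cannot be weakened. The limit need not be Gaussian. For heavier tails we prove a Berry–Esseen bound in terms of the variance of the statistic alone. For well-conditioned $\Sigma$ it needs no assumption on the entry distribution, and it gives central limit theorems for all tail indices $\alpha\in(0,3)$.

## 1. Introduction

### 1.1 The model and earlier results

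Let $Z_1,\dots,Z_n$ be independent copies of $Z=(\zeta_1,\dots,\zeta_p)^\top$, whose coordinates are i.i.d. copies of a fixed real random variable $\zeta$. One observes $\omega_j\Sigma^{1/2}Z_j$ with arbitrary scalars $\omega_j>0$, which self-normalization removes. Put $\tau=\operatorname{tr}\Sigma$, $r=\tau/n$ and, with $0/0=0$,
$$
x_j=\sqrt r\,\frac{\Sigma^{1/2}Z_j}{|\Sigma^{1/2}Z_j|},\qquad S=\sum_{j=1}^n x_jx_j^\top .
$$
We assume throughout that, for a constant $K\ge1$,
$$
K^{-1}\le p/n\le K,\qquad 0\preceq\Sigma\preceq KI,\qquad \tau\ge p/K .
$$
Let $F_n$ be the Marčenko–Pastur law with ratio $p/n$ and the population spectrum of $\Sigma$. For real $f$, set
$$
T_n=\operatorname{tr}f(S)-p\int f\,dF_n .
$$
The letter $g$ denotes a standard normal variable, and a superscript $g$ refers to the model with $\zeta=g$.

Yang, Zheng and Chen [1] take $\mathbb E\zeta=0$, $\mathbb E\zeta^2=1$ and assume:

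**(H)** $p/n\to y$; the spectral distribution of $\Sigma$ converges; its least nonzero eigenvalue is at least $p^{-C}$; and $f$ is analytic near
$$\mathcal I=\big[\liminf\lambda_{\min}(\Sigma)\,1_{\{y<1\}}(1-\sqrt y)^2,\ \limsup\|\Sigma\|(1+\sqrt y)^2\big].$$

Their Theorem 1 gives $T_n\Rightarrow N(\mu_f,v_f)$, where $\mu_f,v_f$ are explicit contour integrals, in two cases:

- $\zeta$ has a bounded density, a finite moment of order greater than four, and $\mathbb E\zeta^4=3$;
- $\Sigma=I$ and $\mathbb E\zeta^4<\infty$.

We use this theorem only for $\zeta=g$. The best later results known to me are the following.

*General $\Sigma$.* Li, Wang, Yao and Zhou [2] allow any kurtosis when $\mathbb E|\zeta|^5<\infty$. Chen and Wang [3] allow regularly varying tails of index $\alpha>4$, for well-conditioned $\Sigma$.

*The case $\Sigma=I$.* Here $S$ is equivalent to a sample correlation matrix with $p$ and $n$ interchanged. Heiny and Parolya [4] treat the log-determinant for symmetric laws with $\alpha\in(3,4)$. Li, Pan, Xie and Zhou [5], working with regularly varying tails and $y\ne1$, identify
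$$
\lim_{u\to\infty}u^3\,\mathbb P(|\zeta|>u)=0 \tag{T}
$$
as necessary and sufficient for the universal CLT. They conjecture a differently normalized CLT for $\alpha\in(0,3)$. The results I know in that range concern only $f(\lambda)=\lambda^2$; see Heiny, Hu and Seo [6] and Chen, Pan and Wang [7].

### 1.2 New results

Let $m(z)$ be the Stieltjes transform of $(1-p/n)\delta_0+(p/n)F_n$. It satisfies
$$
z=-1/m+n^{-1}\operatorname{tr}\Sigma(I+m\Sigma)^{-1}. \tag{1}
$$
Put $\Pi(z)=-z^{-1}(I+m(z)\Sigma)^{-1}$ and, for $X\succeq0$,
$$
J(X)=\frac1\pi\int_{\mathbb R} f'(\lambda)\arg\big(1+\operatorname{tr}\Pi(\lambda+i0)X\big)\,d\lambda .
$$
Indices $k$ with $\Sigma_{kk}=0$ play no role and are omitted. For the others, let
$$
q_k=\frac{\Sigma_{kk}}\tau,\qquad u_k=\frac{\Sigma^{1/2}e_k}{\sqrt{\Sigma_{kk}}},\qquad R_k=r\,u_ku_k^\top,\qquad P_0=\frac\Sigma n=\sum_kq_kR_k,
$$
$$
\beta_k(w)=\frac{q_kw^2}{1+q_kw^2},\qquad P_k(w)=(1-\beta_k(w))P_0+\beta_k(w)R_k,\qquad \ell_k(w)=J(P_k(w))-J(P_0).
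$$
The number $\ell_k(w)$ measures the effect on $T_n$ of one entry of size $w$ in coordinate $k$.

Let $W=m\Sigma(I+m\Sigma)^{-1}=I+z\Pi$ and $d_k(z)=W_{kk}-q_k\operatorname{tr}W$, so that $\sum_kd_k=0$. Equation (1) gives
$$
1+\operatorname{tr}\Pi P_0=-\frac1{zm},\qquad
\frac{1+\operatorname{tr}\Pi P_k(w)}{1+\operatorname{tr}\Pi P_0}=1+\frac{w^2d_k}{n(1+q_kw^2)} . \tag{2}
$$
Call $\Sigma$ *homogeneous* if all $d_k$ vanish identically. Then all $\ell_k$ vanish. Multiples of orthogonal projections and circulant matrices are homogeneous.

Define $A_k,\tilde A_k$ by the Taylor expansion $\ell_k(w)=A_kw^2/n+\tilde A_kw^4/n^2+\cdots$. Under (H), integrating around $\mathcal I$,
$$
A_k=-\frac1{2\pi i}\oint f'd_k\,dz,\qquad \tilde A_k=\frac1{2\pi i}\oint f'\big(nq_kd_k+\tfrac12d_k^2\big)\,dz . \tag{3}
$$
Finally, put $\epsilon=\mathbb E[\zeta^2\min(1,\zeta^2/p)]$ and
$$
\Lambda_n(t)=n\sum_k\big(\mathbb Ee^{it\ell_k(\zeta)}-\mathbb Ee^{it\ell_k(g)}\big),\qquad
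M_n=n\sum_k\mathbb E\ell_k(\zeta),\qquad V_n=n\sum_k\mathbb E\ell_k(\zeta)^2 .
$$
Let $\mathcal F$ be the real linear span of $C_c^\infty(\mathbb R)$ and the rational functions that are bounded on $\mathbb R$.

**Theorem 1.** Let $\mathbb E\zeta=0$ and $\mathbb E\zeta^2=1$.

(a) For $f\in\mathcal F$ and $t$ in a bounded set,
$$
\big|\mathbb Ee^{itT_n}-e^{\Lambda_n(t)}\,\mathbb Ee^{itT_n^g}\big|\le C\sqrt p\,\epsilon . \tag{4}
$$

(b) Under (T), the left side of (4) tends to zero, locally uniformly in $t$, for every $f\in C^\infty(\mathbb R)$. If $\limsup p/n<1$ and $\Sigma\succeq K^{-1}I$, then $f\in C^\infty(0,\infty)$ suffices.

(c) Conversely, let $\Sigma=I$, $f(\lambda)=\lambda^2$ and $p/n\to y$. If the left side of (4) tends to zero for all $t$, then (T) holds.

**Corollary.** Assume $\mathbb E\zeta=0$, $\mathbb E\zeta^2=1$, (T), (H) and $f\in C^\infty(\mathbb R)$.

(i) If $\Sigma$ is homogeneous, then $T_n\Rightarrow N(\mu_f,v_f)$.

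(ii) If $\kappa=\mathbb E\zeta^4-3<\infty$, then
$$
\mathbb Ee^{itT_n}=\exp\Big\{it\Big(\mu_f+\frac\kappa n\sum_k\tilde A_k\Big)-\frac{t^2}2\Big(v_f+\frac\kappa n\sum_kA_k^2\Big)\Big\}+o(1).
$$
Here the values of $f$ outside a neighbourhood of $\mathcal I$ are irrelevant.

(iii) If $V_n\to\infty$, then $(T_n-M_n)/\sqrt{V_n}\Rightarrow N(0,1)$. This happens whenever $\mathbb E\zeta^4=\infty$ and $\liminf n^{-1}\sum_kA_k^2>0$.

Joint versions of (i) and (ii) follow from linearity in $f$. These two parts contain the main theorem of [1], without the density assumption or any moment beyond the fourth.

Part (i) also gives a kurtosis-free test of $\Sigma\propto\Sigma_0$ for singular $\Sigma_0$ of rank comparable to $p$. Multiplying the data by the pseudo-inverse of $\Sigma_0^{1/2}$ turns the null population into a projection.

**Example (a non-Gaussian limit).** Let $n=p$, $f(\lambda)=\lambda^2$, and $\mathbb P(|\zeta|>u)\sim u^{-\alpha}$ with $3<\alpha<4$. Take $\Sigma=\operatorname{diag}(2I_s,I_{p-s})$ with $s=\lfloor p^{\alpha/2-1}\rfloor$. Expanding (2) at $z=\infty$ gives
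$$
\ell_k(w)=\frac{2w^2\,(\Sigma_{kk}^2-q_k\operatorname{tr}\Sigma^2)}{n(1+q_kw^2)} .
$$
For $k\le s$ we have $\ell_k(u\sqrt p)\to4u^2/(1+2u^2)$, while $ns\,\mathbb P(|\zeta|>u\sqrt p)\to u^{-\alpha}$. The remaining indices and the Gaussian terms contribute $O(s/p)$ to $\Lambda_n(t)-itM_n$. Hence $T_n-M_n$ converges to $N(\mu_f,v_f)$ plus an independent compensated Poisson integral of $4u^2/(1+2u^2)$ with intensity $\alpha u^{-\alpha-1}du$.

The second theorem goes beyond (T). Write $\sigma_n^2=\operatorname{Var}T_n$.

**Theorem 2.** Let $f\in\mathcal F$, and assume one of the following:

- **(V)** $\mathbb E\zeta=0$ and $\mathbb E\zeta^2=1$;
- **(W)** $\Sigma\succeq K^{-1}I$, and the law of $\zeta$ is arbitrary.

(a) Whenever $\sigma_n>0$,
$$
\sup_s\Big|\mathbb P\Big(\frac{T_n-\mathbb ET_n}{\sigma_n}\le s\Big)-\mathbb P(g\le s)\Big|\le C\sigma_n^{-2/5}.
$$

(b) Under (V), $\sigma_n^2=V_n+O(1+p\epsilon^2)$.

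(c) Suppose that $f$ is nondegenerate in one of two senses:

- **(N1)** $f''\ge c_1>0$ on $[0,\lambda_0]$ and $f''\ge-c_2$ on $[0,\infty)$, where $c_2\ge0$ and $\lambda_0>6K^2(1+c_2/c_1)$;
- **(N2)** (V) holds and $\liminf\sum_kq_k\big(J(2R_k)-2J(R_k)\big)^2>0$.

Then, for some $c,C>0$,
$$
\sigma_n\ge c\,p^{3/2}\,\mathbb P\big(c\,\zeta_1^2>\zeta_2^2+\dots+\zeta_p^2\big)-C . \tag{5}
$$
In particular, if $|\zeta|$ has a regularly varying tail of index $\alpha\in(0,3)$, then $(T_n-\mathbb ET_n)/\sigma_n\Rightarrow N(0,1)$.

Condition (N1) holds if $f''>0$ on $[0,\infty)$, and for $\lambda^2$ cut off smoothly at a large scale. For $\Sigma=I$ and $p/n\to y$, condition (N2) excludes only a hyperplane of test functions. Thus (c) confirms the conjecture of [5] for these $f$, without symmetry.

When $\mathbb P(|\zeta|>u)\asymp u^{-\alpha}$ and $f$ is nondegenerate, the order of $\sigma_n^2$ is as follows.

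| Tail index | $\Sigma$ homogeneous | $\liminf n^{-1}\sum A_k^2>0$ |
|---|---|---|
| $3\le\alpha<4$, under (V) | $O(1)$ | $p^{2-\alpha/2}$ |
| $2<\alpha<3$, under (V) | $p^{3-\alpha}$ | $p^{2-\alpha/2}$ |
| $0<\alpha<2$, under (W) | $p$ | $p$ |

When (T) fails, we do not compute $\mathbb ET_n$, and we do not identify the limit if $\sigma_n$ stays bounded. The variance is explicit only when $V_n$ dominates in (b).

Theorem 1 uses Lindeberg's replacement method twice, first within one observation and then across observations. Theorem 2 uses martingales, as Benaych-Georges, Guionnet and Male [8] do for heavy-tailed Wigner matrices. Its use of second differences is in the spirit of Chatterjee [9].

## 2. One observation

In Sections 2–4, $\mathbb E\zeta=0$ and $\mathbb E\zeta^2=1$. Constants depend only on $K$, $f$, the law of $\zeta$ and a bound on $|t|$. Write $x=x_1$, and put
$$
\delta=\epsilon+p^{-1/2},\qquad \psi(s)=\min(s^2,|s|),\qquad \Delta h=\mathbb Eh(\zeta)-\mathbb Eh(g).
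$$
The operator $\Delta$ always acts on the variable $w$. It annihilates polynomials of degree at most two.

We have $c/p\le\epsilon\le1$ and $\epsilon\to0$. Also $\mathbb E\psi(w^2/p)\le C\epsilon/p$ for both $w=\zeta$ and $w=g$. Subtracting the first-order Taylor polynomial of $h$ gives
$$
|\Delta h(aw^2)|\le Ca\epsilon\,(\|h'\|_\infty+\|h''\|_\infty),\qquad 0\le a\le K^2/p. \tag{6}
$$
Call a vector *mixed* if its coordinates are independent and each is distributed as $\zeta$ or $g$, except that one may be zero.

**Lemma 1.** Let $Y$ be mixed, $|u|\le C$, and $M$ symmetric with $\|M\|\le C$. Then
$$
\mathbb E\psi\big((u^\top Y)^2/p\big)\le C\epsilon/p,\qquad \mathbb E\psi\big((Y^\top MY-\operatorname{tr}M)/p\big)\le C\epsilon .
$$
Moreover $\mathbb P(Z^\top\Sigma Z\le\tau/32)\le Ce^{-cp}$, and
$$
\mathbb E|u^\top x|^2\le C/n,\qquad \mathbb E|u^\top x|^4\le C\epsilon/n. \tag{7}
$$
The last three bounds also hold in the Gaussian model.

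*Proof.* We use $\psi(a+b)\le4a^2+2|b|$. Split each coordinate at $|Y_k|=\sqrt p$ and centre both parts, so that $Y=Y'+Y''$. Then $\mathbb E(u^\top Y')^4\le Cp\epsilon$ and $\mathbb E(u^\top Y'')^2\le C\epsilon$, which gives the first bound.

The off-diagonal part of $Y^\top MY/p$ has variance $O(1/p)$. In the diagonal part, split $Y_k^2$ at $p$ and centre. The lower parts contribute variance $O(\epsilon)$, and the upper parts contribute $O(\epsilon)$ in $L^1$. A zero coordinate shifts the mean by $O(1/p)$. This gives the second bound.

Choose $a$ so that $\mathbb P(|\zeta|\le a)\ge1/2$ and $\operatorname{Var}(\zeta\mid|\zeta|\le a)\ge1/2$. Condition on the set $E=\{k:|\zeta_k|\le a\}$ and on the coordinates outside it. By Hoeffding's inequality, $\sum_{k\in E}\Sigma_{kk}\ge\tau/4$ except with probability $e^{-cp}$. In that case $|\Sigma^{1/2}Z|$ is a convex $\sqrt K$-Lipschitz function of independent variables in $[-a,a]$, with conditional second moment at least $\tau/8$. By Talagrand's inequality [10], it deviates from its median by more than $s$ with probability at most $4e^{-cs^2}$. The median is therefore at least $\sqrt{\tau/8}-C$, and the third bound follows.

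Off the exceptional event, $|u^\top x|^2\le C\min\big(1,(u^\top\Sigma^{1/2}Z)^2/p\big)$. Since $\min(1,|s|)^2\le\psi(s)$, this gives (7). ∎

**Lemma 2.** Let $\Phi:\mathbb R^2\to\mathbb C$ have $C^4$ norm at most one. Let $M=(M^1,M^2)$ be a pair of real symmetric matrices of norm at most $K$, and put $U_*=\operatorname{tr}M/p\in\mathbb R^2$. Then
$$
\mathbb E\Phi(Z^\top MZ/p)-\mathbb E\Phi(Z^{g\top}MZ^g/p)=\sum_k\Delta\Phi(U_*+w^2M_{kk}/p)+O(\epsilon\delta).
$$

*Proof.* Replace the coordinates one at a time. At step $k$, let $Y$ be the mixed vector of the other coordinates, with $Y_k=0$. Put $U=Y^\top MY/p$ and $\xi=2(MY)_k\in\mathbb R^2$. Then $\mathbb E\xi=0$, $\mathbb E|\xi|^2\le C$ and $|\mathbb EU-U_*|\le C/p$.

The change at this step is $\mathbb E\,\Delta\Phi(U+w^2M_{kk}/p+w\xi/p)$. By Taylor's formula, the function under $\Delta$ equals
$$
\Phi\Big(U+\frac{w^2M_{kk}}p\Big)+\frac wp\,\Phi'\Big(U+\frac{w^2M_{kk}}p\Big)\xi+\frac{w^2}{2p^2}\Phi''(U)[\xi,\xi]
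+O\Big(\frac{w^2|\xi|^2}{p^2}\min\Big(1,\frac{w^2+|\xi|^2}p\Big)\Big).
$$
The third term is annihilated by $\Delta$. The remainder has expectation $O(\epsilon/p^2)$, by independence of $w$ and $\xi$ and Lemma 1.

For the first term, let $h_0(U)=\Delta\Phi(U+w^2M_{kk}/p)$. By (6), $h_0$ and its first two derivatives are $O(\epsilon/p)$. Hence
$$
|h_0(U)-h_0(U_*)-h_0'(U_*)(U-U_*)|\le C(\epsilon/p)\,\psi(|U-U_*|).
$$
Lemma 1 now gives $\mathbb Eh_0(U)=h_0(U_*)+O(\epsilon^2/p)$.

For the second term, let $h_1(U)=p^{-1}\Delta[w\Phi'(U+w^2M_{kk}/p)]$. We may subtract $w\Phi'(U)$ under $\Delta$. By Cauchy–Schwarz, $\mathbb E|w|\min(1,w^2/p)\le C\sqrt{\epsilon/p}$, so $h_1$ and $h_1'$ are $O(\epsilon^{1/2}p^{-3/2})$. Since $\mathbb E\xi=0$,
$$
|\mathbb Eh_1(U)\xi|=|\mathbb E(h_1(U)-h_1(U_*))\xi|\le C\epsilon^{1/2}p^{-3/2}\big(\mathbb E\psi(|U-U_*|)\big)^{1/2}\le C\epsilon p^{-3/2}.
$$
Summing over $k$ completes the proof. ∎

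Let $\mathcal X=\{X\succeq0:\operatorname{tr}X\le2K^2\}$. This set contains $xx^\top$, $P_k(w)$ and $2R_k$. Let $\mathcal A$ consist of the functions on $\mathcal X$ of the form
$$
\Psi(X)=\int e^{i\operatorname{tr}HX}\,\nu(dH),\qquad \|\Psi\|_{\mathcal A}=\inf\int(1+\|H\|)^4\,|\nu|(dH)<\infty,
$$
where $\nu$ is a complex measure on real symmetric matrices and the infimum is over all representations. The weight is submultiplicative, so $\mathcal A$ is a Banach algebra.

**Lemma 3.** If $\|\Psi\|_{\mathcal A}\le1$, then
$$
\mathbb E\Psi(xx^\top)-\mathbb E\Psi(x^gx^{g\top})=\sum_k\Delta\Psi(P_k(w))+O(\epsilon\delta),
$$
$$
\mathbb E\Psi(x^gx^{g\top})=\Psi(P_0)+O(1/p),\qquad \mathbb E\Psi(xx^\top)=\Psi(P_0)+O(\epsilon).
$$

*Proof.* It suffices to treat $\Psi(X)=e^{i\operatorname{tr}HX}$, with the errors multiplied by $h^4$, where $h=1+\|H\|$. Take $M=(\Sigma^{1/2}H\Sigma^{1/2}/h,\ \Sigma)$ and
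$$
\Phi(a,b)=\chi_1(b)\,\chi_2(a/b)\,e^{irha/b}.
$$
Here $\chi_1$ is smooth, vanishes for $b\le1/(64K)$ and equals one for $b\ge1/(32K)$. The function $\chi_2\in C_c^\infty$ equals one on $[-1,1]$. Then $\|\Phi\|_{C^4}\le Ch^4$.

We have $\Phi(U_*+w^2M_{kk}/p)=\Psi(P_k(w))$. By Lemma 1, $\Phi(Z^\top MZ/p)=\Psi(xx^\top)$ except with probability $Ce^{-cp}$, and likewise for $Z^g$. So Lemma 2 gives the first claim.

The second claim follows from Taylor's formula, since $Z^{g\top}MZ^g/p$ has mean $U_*$ and variance $O(1/p)$. The third follows from the first two and (6). ∎

## 3. Resolvents

### 3.1 Deterministic facts

Let $f\in\mathcal F$ and $\eta=\min(1,|\operatorname{Im}z|)$. The Helffer–Sjöstrand formula for the compactly supported part, and Cauchy's formula for the rational part, give
$$
f'(\lambda)=\int\frac{\varrho(dz)}{\lambda-z},\qquad \int\eta^{-N}\,|\varrho|(dz)<\infty\ \text{ for all }N.
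$$
Here $\varrho$ is a complex measure on a bounded subset of $\mathbb C\setminus\mathbb R$. For $z$ in this set, write $a\lesssim b$ if $|a|\le C\eta^{-C}b$. Such bounds can be integrated against $|\varrho|$.

Let $G(z)$ be either $(B-z)^{-1}$ with $B\succeq0$, or $\Pi(z)$. Then $\operatorname{tr}G(z)X$ is the Stieltjes transform of a positive measure of mass $\operatorname{tr}X$. To see this for $\Pi$, note that each of its eigenvalues maps $\mathbb C^+$ into itself, because $\operatorname{Im}(zm)\ge0$, and is asymptotic to $-1/z$. The average of these eigenvalues is the Stieltjes transform of $F_n$, so the measures are supported in $\operatorname{supp}F_n$.

By Cauchy–Schwarz, for $X\in\mathcal X$ the number $\operatorname{tr}G(z)X$ lies in the disc
$$
\Omega_z=\{h:|h|^2\le2K^2\operatorname{Im}h/\operatorname{Im}z\}.
$$
On this disc, $|h|\le C/\eta$ and $\operatorname{dist}(1+h,(-\infty,0])\ge c\eta$. So $\log(1+h)$ and each of its derivatives are $\lesssim1$ there. Define
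$$
\phi_G(X)=\int\log\big(1+\operatorname{tr}G(z)X\big)\,\varrho(dz).
$$

**(F1)** *The function $\phi_G$ is real, and $\phi_\Pi=J$.* Indeed, let $h$ be the Stieltjes transform of a measure on $[a,b]$ of mass at most $2K^2$. Krein's spectral shift representation is
$$
\log(1+h(z))=\frac1\pi\int\frac{\arg(1+h(\lambda+i0))}{\lambda-z}\,d\lambda,
$$
and the integrand vanishes outside $[a,b+2K^2]$. In particular, on $\mathcal X$ the functional $J$ involves $f$ only on $[\min\operatorname{supp}F_n,\ \max\operatorname{supp}F_n+2K^2]$.

**(F2)** *If $G=(B-z)^{-1}$, then $\operatorname{tr}f(B+xx^\top)-\operatorname{tr}f(B)=\phi_G(xx^\top)$.* To see this, integrate over $s\in[0,1]$ the identity
$$
\frac d{ds}\operatorname{tr}f(B+sxx^\top)=\int\frac{x^\top Gx}{1+sx^\top Gx}\,\varrho(dz).
$$

**(F3)** *We have $\|\phi_G\|_{\mathcal A}\le C$.* Multiply $\log(1+h)$ by a smooth cutoff in $\operatorname{dist}(h,\Omega_z)/\eta$. The result has support radius and derivatives $\lesssim1$. Fourier inversion in $(\operatorname{Re}h,\operatorname{Im}h)$ then gives $\|\log(1+\operatorname{tr}GX)\|_{\mathcal A}\lesssim1$. The same argument in two complex variables gives
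$$
\Big\|\frac{\operatorname{tr}DX}{1+\operatorname{tr}GX}\Big\|_{\mathcal A}\lesssim\|D\| \tag{8}
$$
for every complex matrix $D$.

For $0\le\beta\le1$, put
$$
L_k^G(\beta)=\phi_G((1-\beta)P_0+\beta R_k)-\phi_G(P_0).
$$
Each derivative of $L_k^G$ is bounded uniformly in $G,k,n$, and $\ell_k=L_k^\Pi\circ\beta_k$. Thus $|\ell_k(w)|\le C\min(1,w^2/n)$, and the Taylor expansion of $\ell_k$ in $w^2/n$ is uniform. By (2),
$$
A_k=\int d_k\,d\varrho,\qquad \tilde A_k=-\int\big(nq_kd_k+\tfrac12d_k^2\big)\,d\varrho .
$$
Hence $\sum_kA_k=0$, and under (H) Stokes' formula gives (3). Finally, (6) implies
$$
|\Delta h(\beta_k(w))|\le Cq_k\epsilon\,\|h\|_{C^2[0,1]}. \tag{9}
$$

### 3.2 Replacing the resolvent by $\Pi$

Call $B$ a *hybrid* if it is a sum of $n-1$ or $n-2$ independent terms $x_jx_j^\top$, with each $x_j$ distributed as $x$ or as $x^g$. The next lemma is a quantitative form of the usual Marčenko–Pastur resolvent argument.

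**Lemma 4.** Let $G$ be the resolvent of a hybrid, and put $\rho_k=\operatorname{tr}(G-\Pi)R_k$. For deterministic $c_k$ with $|c_k|\le1$,
$$
\mathbb E\Big|\sum_kq_kc_k\rho_k\Big|\lesssim\delta,\qquad \sum_kq_k\,\mathbb E|\rho_k|^2\lesssim\delta .
$$

*Proof.* Let $G_j$ be the resolvent without $x_j$, so that
$$
G-G_j=-\frac{G_jx_jx_j^\top G_j}{1+x_j^\top G_jx_j}.
$$
For deterministic $D$ with $\|D\|\le K$, the Efron–Stein inequality and (7) give
$$
\operatorname{Var}(n^{-1}\operatorname{tr}DG)\lesssim1/n,\qquad \operatorname{Var}\rho_k\lesssim\sum_j\mathbb E|u_k^\top G_jx_j|^4\lesssim\epsilon .
$$
It suffices to prove
$$
n^{-1}\operatorname{tr}D(\mathbb EG-\Pi)\lesssim\delta. \tag{10}
$$
Indeed, $\sum_kq_kc_kR_k=n^{-1}\Sigma^{1/2}\operatorname{diag}(c_k)\Sigma^{1/2}$, so (10) gives the first claim. Choosing the phases $c_k$ suitably gives $\sum q_k|\mathbb E\rho_k|\lesssim\delta$. Since $\rho_k\lesssim1$, the second claim follows.

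By conjugation, take $\operatorname{Im}z>0$. Put
$$
b=\mathbb E\operatorname{tr}GP_0\in\Omega_z,\qquad s=(1+b)^{-1},\qquad \Pi_b=(s\Sigma-z)^{-1}.
$$
Then $\operatorname{Im}b>0$, $s\lesssim1$ and $\|\Pi_b\|\le1/\eta$. The resolvent identity gives
$$
\operatorname{tr}D(G-\Pi_b)=s\operatorname{tr}\Sigma GD\Pi_b-\sum_j\frac{x_j^\top G_jD\Pi_bx_j}{1+x_j^\top G_jx_j}.
$$
In the expectation of the $j$th term we make three replacements:

- $x_jx_j^\top$ by $P_0$, at cost $\lesssim\epsilon$, by (8) and Lemma 3;
- $G_j$ by $G$, at cost $\lesssim1/n$;
- the denominator by $1+b$, at cost $\lesssim n^{-1/2}$.

This proves (10) with $\Pi_b$ in place of $\Pi$. In particular, with $\mathcal T(b)=\operatorname{tr}\Pi_bP_0$, we have $b=\mathcal T(b)+e$ where $e\lesssim\delta$.

By (2), $b_0=\operatorname{tr}\Pi P_0$ satisfies $\Pi_{b_0}=\Pi$ and $\mathcal T(b_0)=b_0$. With $s_0=(1+b_0)^{-1}$,
$$
\Pi_b-\Pi=(b-b_0)\,ss_0\,\Pi_b\Sigma\Pi .
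$$
So it remains to show $b-b_0\lesssim|e|$. Put
$$
\Gamma(b)=|s|^2n^{-1}\operatorname{tr}\Sigma^2\Pi_b\Pi_b^*,\qquad \theta(b)=\operatorname{Im}z\;n^{-1}\operatorname{tr}\Sigma\Pi_b\Pi_b^*\ge c\eta^C .
$$
Direct calculation and Cauchy–Schwarz give
$$
\operatorname{Im}\mathcal T(b)=\Gamma(b)\operatorname{Im}b+\theta(b),\qquad |\mathcal T(b)-\mathcal T(b_0)|\le|b-b_0|\sqrt{\Gamma(b)\Gamma(b_0)} .
$$
At $b_0$, the identity gives $1-\Gamma(b_0)\ge c\eta^C$. If $|e|\le\theta(b)$, it also gives $\Gamma(b)\le1$, and so $b-b_0\lesssim|e|$. If $|e|>\theta(b)$, this bound is trivial because $b,b_0\lesssim1$. ∎

**Proposition 5.** Let $G,G'$ be resolvents of two hybrids with any joint law, independent of $x$ and $x^g$. Let $\Theta$ be an entire function of two variables, and put
$$
\Psi(X)=\Theta\big(\phi_G(X)-\phi_G(P_0),\ \phi_{G'}(X)-\phi_{G'}(P_0)\big).
$$
Write $\mathbb E_x$ for expectation over $x,x^g$ only. Then $\mathbb E_x\Psi(x^gx^{g\top})=\Theta(0,0)+O(1/p)$, and
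$$
\mathbb E_x\Psi(xx^\top)-\mathbb E_x\Psi(x^gx^{g\top})=\sum_k\Delta\Theta(\ell_k(w),\ell_k(w))+O_{L^1}(\epsilon\delta).
$$
The constants are uniform over locally bounded families of $\Theta$.

*Proof.* By (F3) and the algebra property, $\|\Psi\|_{\mathcal A}\le C$. Lemma 3 gives the first claim. It also gives the second with $\Theta(L_k^G,L_k^{G'})\circ\beta_k$ in place of $\Theta(\ell_k,\ell_k)$. We must replace $G,G'$ by $\Pi$.

Put $\bar\rho=\sum q_k\rho_k=\operatorname{tr}(G-\Pi)P_0$. Taylor expansion of the logarithm on the convex set $\Omega_z$ gives, in $C^2[0,1]$,
$$
L_k^G-L_k^\Pi=\int c_{k,z}\,\rho_k(z)\,\varrho(dz)+O\Big(\int\eta^{-C}\big(|\rho_k|^2+|\bar\rho|\big)\,d|\varrho|\Big).
$$
Here the $c_{k,z}\in C^2[0,1]$ are deterministic and have norm $\lesssim1$. By Lemma 4, for any deterministic linear functionals $\mathcal L_k$ on $C^2[0,1]$ of norm at most one,
$$
\mathbb E\Big|\sum_kq_k\mathcal L_k(L_k^G-L_k^\Pi)\Big|\le C\delta,\qquad \sum_kq_k\,\mathbb E\|L_k^G-L_k^\Pi\|_{C^2}^2\le C\delta . \tag{11}
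$$
The same holds for $G'$.

Expand $\Theta(L_k^G,L_k^{G'})$ to first order about $(L_k^\Pi,L_k^\Pi)$ in the Banach algebra $C^2[0,1]$. Apply the functional in (9) and sum over $k$. The first bound in (11) controls the linear terms, and the second controls the remainder. Both contribute $O_{L^1}(\epsilon\delta)$. ∎

## 4. Proofs of Theorem 1 and the Corollary

### Theorem 1(a)

Let $\varphi_j$ be the characteristic function of $\operatorname{tr}f(S)$ at $t$ when the first $j$ observations have the law of $x$ and the others have the law of $x^g$. Let $B$ be the hybrid obtained by omitting the $j$th observation, and $G$ its resolvent.

Apply Proposition 5 with $\Theta(a,b)=e^{ita}$. By (9), $\Lambda_n/n=O(\epsilon)$. Also $\mathbb E_x\Psi(x^gx^{g\top})=1+O(1/p)$. Therefore
$$
\mathbb E_x\Psi(xx^\top)=e^{\Lambda_n/n}\,\mathbb E_x\Psi(x^gx^{g\top})+O_{L^1}(\epsilon\delta).
$$
Multiply by $\exp\{it(\operatorname{tr}f(B)+\phi_G(P_0))\}$, which has modulus one, and take expectations. By (F2),
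$$
\varphi_j=e^{\Lambda_n/n}\varphi_{j-1}+O(\epsilon\delta).
$$
Moreover,
$$
\operatorname{Re}\Lambda_n\le n\sum_k\mathbb E\big(1-\cos t\ell_k(g)\big)\le C .
$$
Iteration bounds the left side of (4) by $Cn\epsilon\delta\le C(p\epsilon^2+\sqrt p\,\epsilon)$. That side is also bounded by a constant, so (4) follows. ∎

### Theorem 1(b)

Under (T),
$$
\epsilon=\frac4p\int_0^{\sqrt p}u^3\,\mathbb P(|\zeta|>u)\,du+2\int_{\sqrt p}^\infty u\,\mathbb P(|\zeta|>u)\,du=o(p^{-1/2}).
$$
By (F1), cutting off $f$ far from the origin changes neither $\Lambda_n$ nor $\int f\,dF_n$. So it suffices to show that $\|S\|\le C$ with probability tending to one. The argument also applies to $S^g$.

We use the following case of Tikhomirov's theorem [11, Theorem 1]. Let $Y\in\mathbb R^p$ be centred and isotropic, with $|Y|^2\le Cp$ and $\sup_{|u|=1}\mathbb E|u^\top Y|^{5/2}\le C$. Then $N\ge2p$ independent copies satisfy $\|\sum_lY_lY_l^\top\|\le C'N$ with probability at least $1-1/p$.

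By (7), $Q=n\mathbb Exx^\top\preceq C_0I$. Since $\mathbb E|\zeta|^{5/2}<\infty$, Lemma 1 and Rosenthal's inequality give $\mathbb E|\sqrt n\,u^\top x|^{5/2}\le C$ for unit $u$. Toss a fair coin. On heads, let $\sqrt{C_0}\,Y=\pm\sqrt n\,x$ with a random sign. On tails, let $\sqrt{C_0}\,Y$ be $(2C_0I-Q)^{1/2}$ times a vector of independent signs.

This $Y$ satisfies the hypotheses. Among $N=4n+2p$ copies, at least $n$ come from heads with probability tending to one. This bounds $\|S\|$.

For the last assertion of (b), $\operatorname{supp}F_n$ is bounded away from zero, so it suffices to show $\lambda_{\min}(S)\ge c$ with probability tending to one. By [12], an $N\times p$ matrix with i.i.d. nondegenerate entries and $N/p\ge a>1$ has least singular value at least $c\sqrt N$, except with probability $e^{-cN}$, for large $N$. Here $c$ depends only on $a$ and the entry law.

For small $a'>0$, a union bound then gives $\sum_{j\in E}Z_jZ_j^\top\succeq cnI$ for all sets $E$ with $|E|\ge(1-a')n$, with probability tending to one. Take $E=\{j:|Z_j|^2\le2p\}$. Its complement has size $o_{\mathbb P}(n)$ by the law of large numbers, and the claim follows. ∎

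### Theorem 1(c)

Here $\Lambda_n=0$. By [1, Proposition 2], $T_n^g\Rightarrow N(-y,4y^2)$, so $T_n$ has the same limit. With probability tending to one, $T_n$ differs by a constant from
$$
U=2\sum_{j<l}h(x_j,x_l),\qquad h(x,x')=(x^\top x')^2 .
$$
Let $s^2=\operatorname{Var}U$. We first show that
$$
\mathbb E(U-\mathbb EU)^4\le C(s^2+s^4). \tag{12}
$$
The linear Hoeffding component is a sum of bounded independent variables by (7), so it satisfies this bound.

The degenerate kernel $\bar h$ satisfies $|\bar h|\le C$, $\sup_{x'}\mathbb E|\bar h(x',x_2)|\le C/n$ and $n^2\mathbb E\bar h^2\le Cs^2$. In its fourth moment, only multigraphs with four edges and no vertex of degree one contribute. The quadruple edge, two adjacent double edges, and the triangle with one double edge contribute at most $Cn^2\mathbb E\bar h^2$. Two disjoint double edges and the four-cycle contribute at most $Cn^4(\mathbb E\bar h^2)^2$. This proves (12).

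For an independent copy $U'$ we have $U-U'\Rightarrow N(0,8y^2)$. By (12) and the Paley–Zygmund inequality, $s$ is bounded. Then (12) gives uniform integrability, so $s^2\to4y^2$.

Overlapping pairs have nonnegative covariance, so $s^2\ge2n(n-1)\operatorname{Var}h$. Thus $\limsup\operatorname{Var}(nh)\le2y^2$. The ordinary CLT gives $nh\Rightarrow yg^2$, whose variance is exactly $2y^2$. Hence the first two moments of $nh$ converge, and $(nh)^2$ is uniformly integrable. In particular, $n^2\mathbb P(h\ge c)\to0$ for each $c>0$.

The events $\{\zeta_k^2>4\sum_{l\ne k}\zeta_l^2\}$ are disjoint, and each has probability at least $\frac12\mathbb P(\zeta^2>8p)$. If $Z_1$ and $Z_2$ lie in the same one, then $|x_1^\top x_2|\ge3r/5$. Therefore $p^3\,\mathbb P(\zeta^2>8p)^2\to0$. Since $p/n\to y$, this is (T). ∎

### The Corollary

By [1], $T_n^g\Rightarrow N(\mu_f,v_f)$. Part (i) is then immediate from Theorem 1(b).

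For (ii), put $s=w^2/n$. Uniformly in $k$,
$$
e^{it\ell_k(w)}=1+itA_ks+\big(it\tilde A_k-\tfrac12t^2A_k^2\big)s^2+O(\min(s^2,s^3)).
$$
Dominated convergence gives
$$
\Lambda_n(t)=\frac\kappa n\sum_k\big(it\tilde A_k-\tfrac12t^2A_k^2\big)+o(1).
$$
To confine the spectrum, fix $a>0$. Apply Lemma 2 to a smooth $[0,1]$-valued function of $(Z^\top\Sigma Z-\tau)/p$ that vanishes on $[-a,a]$ and equals one outside $[-2a,2a]$. This gives
$$
\mathbb P(|Z^\top\Sigma Z-\tau|>2ap)\le2e^{-c_ap}+p\,\mathbb P(K\zeta^2>ap)+O_a(p^{-3/2})=o(1/p).
$$
So $\max_j|Z_j^\top\Sigma Z_j/\tau-1|\to0$ in probability. By the Bai–Yin theorem [13], the largest eigenvalue of $n^{-1}\sum Z_jZ_j^\top$ tends to $(1+\sqrt y)^2$, and for $y<1$ the least tends to $(1-\sqrt y)^2$. Thus the spectrum of $S$ lies in any given neighbourhood of $\mathcal I$ with probability tending to one.

For (iii), use $|\ell_k|\le C$ and $\sum A_k=0$. For $|s|\le1$ these give
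$$
\Lambda_n(s)=isM_n-\tfrac12s^2V_n+O(|s|^3V_n+|s|).
$$
Take $s=t/\sqrt{V_n}$ and use the tightness of $T_n^g$. Finally, if $\liminf n^{-1}\sum A_k^2>0$, a positive fraction of the bounded numbers $|A_k|$ exceed some $c>0$. The expansion of $\ell_k$ then gives
$$
V_n\ge c\,\mathbb E[\zeta^4;\ \zeta^2\le cp], \tag{13}
$$
which diverges if $\mathbb E\zeta^4=\infty$. ∎

## 5. Proof of Theorem 2

### 5.1 Second differences

For $B\succeq0$ and $|x|,|x'|\le K$, let
$$
D(x,x';B)=\operatorname{tr}\big[f(B+xx^\top+x'x'^\top)-f(B+xx^\top)-f(B+x'x'^\top)+f(B)\big].
$$
This is symmetric in $x,x'$. Let $G,G'$ be the resolvents of $B$ and $B+x'x'^\top$. By (F2), $D=\phi_{G'}(xx^\top)-\phi_G(xx^\top)$. Also
$$
x^\top(G-G')x=\frac{(x^\top Gx')^2}{1+x'^\top Gx'}=(x^\top G'x')^2\,(1+x'^\top Gx').
$$
Consequently,
$$
|D(x,x';B)|\le C\int\eta^{-C}\min\big(|x^\top Gx'|^2,\ |x^\top G'x'|^2\big)\,d|\varrho| .
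$$
If a law $\mu$ on the ball of radius $K$ satisfies $\|\int xx^\top d\mu\|\le C/n$, the first term in the minimum gives
$$
\int|D(x,x';B)|\,\mu(dx)\le C/n . \tag{14}
$$
If $B=\sum_jx_jx_j^\top$ has resolvent $G$, then $\sum_j|x^\top Gx_j|^2=x^\top GBG^*x\lesssim1$. So the second term gives the deterministic bound
$$
\sum_j|D(x,x_j;B-x_jx_j^\top)|\le C. \tag{15}
$$

### 5.2 Part (a)

First let $x_1,\dots,x_n$ be *any* i.i.d. vectors whose law $\mu$ satisfies the hypothesis of (14). By (7), this covers (V).

Let $G_j$ be the resolvent of $S-x_jx_j^\top$, and let $\mathbb E_{>j}$ integrate over $x_{j+1},\dots,x_n$. The martingale increments of $\operatorname{tr}f(S)$ are $h_j(x_j)$, where
$$
h_j(x)=\mathbb E_{>j}\Big[\phi_{G_j}(xx^\top)-\int\phi_{G_j}(x'x'^\top)\,\mu(dx')\Big].
$$
Their conditional variances are $v_j=\int h_j^2\,d\mu$. We have $\sum\mathbb Ev_j=\sigma_n^2$ and $|h_j|\le C$.

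For $l<j$, define $h_j^l$ and $v_j^l$ by replacing $x_l$ with an independent copy $x_l'$. This changes $\phi_{G_j}(xx^\top)$ by $D(x,x_l';B)-D(x,x_l;B)$, where $B$ omits both $x_j$ and $x_l$. Hence (14) and (15) give
$$
\int|h_j-h_j^l|\,d\mu\le C/n,\qquad \sup_{|x|\le K}\ \sum_{l<j}\mathbb E_{x_l'}|h_j(x)-h_j^l(x)|\le C. \tag{16}
$$
By Cauchy–Schwarz and the first bound,
$$
(v_j-v_j^l)^2\le\frac Cn\int\big(h_j^2+(h_j^l)^2\big)\,|h_j-h_j^l|\,d\mu .
$$
The pair $(h_j,h_j^l)$ is exchangeable, and $h_j$ does not depend on $x_l'$. So Efron–Stein and the second bound in (16) give
$$
\operatorname{Var}v_j\le\frac Cn\,\mathbb E\int h_j^2\sum_{l<j}\mathbb E_{x_l'}|h_j-h_j^l|\,d\mu\le\frac Cn\,\mathbb Ev_j .
$$
It follows that $\operatorname{Var}\sum v_j\le n\sum\operatorname{Var}v_j\le C\sigma_n^2$. Also $\sum\mathbb Eh_j(x_j)^4\le C\sigma_n^2$.

The martingale inequality of Heyde and Brown [14] bounds the Kolmogorov distance in (a) by
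$$
C\Big\{\sigma_n^{-4}\Big(\sum_j\mathbb Eh_j(x_j)^4+\operatorname{Var}\sum_jv_j\Big)\Big\}^{1/5}\le C\sigma_n^{-2/5}.
$$

Now assume (W). The matrix $\mathbb E[ZZ^\top/|Z|^2]$ is positive semidefinite, invariant under permutations, and has trace at most one. So it is at most $1/(p-1)$ on $\mathbf 1^\perp$. Let $Q$ be the orthogonal projection onto $(\Sigma^{1/2}\mathbf 1)^\perp$. For unit $u$ in its range,
$$
\mathbb E(u^\top x)^2\le rK\,\mathbb E\frac{(u^\top\Sigma^{1/2}Z)^2}{|Z|^2}\le C/n .
$$
The result just proved therefore applies to the vectors $Qx_j$. Since $S-QSQ$ has rank at most two, interlacing gives
$$
|\operatorname{tr}f(S)-\operatorname{tr}f(QSQ)|\le2\|f'\|_{L^1}.
$$
This perturbation changes the mean and standard deviation by $O(1)$. For large $\sigma_n$ it changes the Kolmogorov distance by $O(1/\sigma_n)$. For bounded $\sigma_n$ the assertion is trivial. ∎

### 5.3 Part (b)

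Let $G$ be the resolvent of $\sum_{j\ge2}x_jx_j^\top$, and let $G'$ be an independent copy. Projection onto sums of one-variable functions, and the Efron–Stein inequality, give
$$
n\,\mathbb E\operatorname{Cov}_x\big(\phi_G(xx^\top),\phi_{G'}(xx^\top)\big)\le\sigma_n^2\le n\,\mathbb E\operatorname{Var}_x\phi_G(xx^\top).
$$
By Lemma 3, $\mathbb E_x\phi_G(xx^\top)-\phi_G(P_0)=O(\epsilon)$. Apply Proposition 5 with $\Theta(a,b)=ab$ to the pairs $(G,G')$ and $(G,G)$. Since $\sum_k\mathbb E\ell_k(g)^2=O(1/p)$, both outer expressions equal
$$
V_n+O(1+n\epsilon\delta)=V_n+O(1+p\epsilon^2).\qquad∎
$$

### 5.4 Part (c)

Let $B=\sum_{j\ge3}x_jx_j^\top$ and $h(x,x')=\mathbb E_BD(x,x';B)$. The second Hoeffding kernel of $\operatorname{tr}f(S)$ is the doubly centred version of $h$. By (15) and exchangeability, $\mathbb E|h(x',x_2)|\le C/n$ for every $|x'|\le K$. Orthogonality of the Hoeffding components therefore gives
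$$
\sigma_n\ge cn\,\|h(x_1,x_2)\|_{L^2}-C. \tag{17}
$$
With $G$ the resolvent of $B$, put
$$
\gamma_k=h(\sqrt r\,u_k,\sqrt r\,u_k)=\mathbb E\big[\phi_G(2R_k)-2\phi_G(R_k)\big].
$$
We claim that $\sum q_k\gamma_k^2\ge c$ for large $n$. Under (N2) this follows from Lemma 4, which gives
$$
\sum_kq_k\,|\gamma_k-J(2R_k)+2J(R_k)|^2\le C\delta\to0 .
$$
Under (N1), let $\nu$ be the spectral measure of $B+sR_k$ at $u_k$, for $0\le s\le2$. Its mean is at most $u_k^\top Bu_k+2r$. The divided-difference formula and Markov's inequality give
$$
\frac{d^2}{ds^2}\operatorname{tr}f(B+sR_k)=r^2\iint\frac{f'(a)-f'(b)}{a-b}\,\nu(da)\nu(db)\ge r^2\Big(c_1-2(c_1+c_2)\frac{u_k^\top Bu_k+2r}{\lambda_0}\Big).
$$
The number $\gamma_k$ is an average of the left side over $s$ and $B$. Also $\sum q_ku_k^\top Bu_k=\operatorname{tr}(\Sigma B)/\tau\le K$. Hence
$$
\sum_kq_k\gamma_k\ge r^2\big(c_1-6K^2(c_1+c_2)/\lambda_0\big)\ge c,
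$$
which proves the claim.

Since $|\gamma_k|\le C$ and $q_k\le C/p$, at least $cp$ indices satisfy both $\Sigma_{kk}\ge c$ and $|\gamma_k|\ge c$. For these indices and $0<a<1$, consider the disjoint events
$$
E_k=\Big\{a\,\zeta_k^2>\sum_{l\ne k}\zeta_l^2\Big\}.
$$
They have a common probability $\theta$. On $E_k$, the vector $x$ is within $C\sqrt a$ of $\pm\sqrt r\,u_k$.

The function $h$ is even in each variable. It is also Lipschitz, since $|\operatorname{tr}f(B)-\operatorname{tr}f(B')|$ is at most $\|f'\|_\infty$ times the trace norm of $B-B'$. So for small $a$ we have $|h(x_1,x_2)|\ge c/2$ whenever $Z_1$ and $Z_2$ lie in the same $E_k$. Thus $\mathbb Eh(x_1,x_2)^2\ge cp\,\theta^2$, and (17) gives (5).

Now let the tail be regularly varying with index $\alpha<3$. Choose $b<\min(\alpha,2)$ with $\alpha/b<3/2$. Since $(\sum\zeta_l^2)^{b/2}\le\sum|\zeta_l|^b$, Markov's inequality gives $\sum_{l\ge2}\zeta_l^2\le Cp^{2/b}$ with probability at least $1/2$. Therefore $\theta\ge p^{-\alpha/b-o(1)}$ and $\sigma_n\to\infty$. Part (a) gives the CLT. ∎

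**The orders in the table.** For $2<\alpha<4$ we have $\epsilon\asymp p^{1-\alpha/2}$, $V_n\le Cp\epsilon$ and $\theta\ge cp^{-\alpha/2}$. The first two rows follow from part (b), (5) and (13). For $\alpha<2$, truncation shows that $\sum_{l\ge2}\zeta_l^2\le Cp^{2/\alpha}$ with probability at least $1/2$. So $\theta\ge c/p$, and $\sigma_n^2\ge cp$ for large $p$. The bounded martingale increments give $\sigma_n^2\le Cp$.
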